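\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of the Balanced Spanning Caterpillar Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Czygrinow and Yie determined the minimum degree that forces a large graph to contain a spanning caterpillar with exactly $p$ leaves at each spine vertex. We give a short proof of their theorem. A random choice of the spine replaces the absorbing method, and one switching argument serves both extremal cases.
\end{abstract}

\section{Introduction}
Dirac \cite{dirac} showed that minimum degree $(n-1)/2$ forces a Hamilton path in a graph of order $n$, and it is natural to ask which other spanning trees a similar condition provides. Win \cite{win} proved that a connected graph with minimum degree at least $(n-1)/k$ has a spanning tree with all degrees at most $k$. Csaba, Levitt, Nagy-Gy\"orgy and Szemer\'edi \cite{clns} proved that, for large $n$, minimum degree $n/2+C_\Delta\log n$ forces every spanning tree of maximum degree at most $\Delta$. The logarithmic term is necessary for some trees, but not for the ones considered here.

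A {\it $p$-caterpillar} is obtained from a path, its {\it spine}, by attaching $p$ new leaves to each vertex of the path. Faudree, Gould, Jacobson and West \cite{faudree} found a spanning $p$-caterpillar in every graph of large order $n$ divisible by $p+1$ and minimum degree at least $\left(1-\frac{p}{(p+1)^2}\right)n$. Czygrinow and Yie \cite{cy} then obtained the exact threshold. Our purpose is to give a simpler proof of their result.

\begin{theorem}[Czygrinow and Yie]\label{main-theorem}
Fix a positive integer $p$, and let $n=(p+1)m$ with $m$ a sufficiently large integer. Every graph $G$ of order $n$ with
$$\delta(G)\geq \begin{cases} n/2 & \text{for even } m,\\ (n+1)/2 & \text{for odd } m \text{ and } p\geq 3,\\ (n-1)/2 & \text{for odd } m \text{ and } p\leq 2\end{cases}$$
has a spanning $p$-caterpillar.
\end{theorem}

The three cases have a simple explanation. The color classes of the $p$-caterpillar of order $n$ have sizes $s:=\lceil m/2\rceil+p\lfloor m/2\rfloor$ and $n-s$. The difference $n-2s$ is $0$ for even $m$ and $p-1$ for odd $m$. Since degrees are integers, the hypothesis of the theorem says that
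\begin{equation}\label{degree}
\delta(G)\geq \lfloor n/2\rfloor, \qquad\text{and}\qquad \delta(G)>n/2 \ \text{ if } \ n-2s\geq 2.
\end{equation}
As observed in \cite{cy}, neither requirement can be weakened.

\begin{example}
Two disjoint cliques of orders $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ form a disconnected graph of minimum degree $\lfloor n/2\rfloor-1$. The graph $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ has minimum degree $\lfloor n/2\rfloor$, and the color classes of each of its spanning trees differ in size by at most one.
\end{example}

In \cite{cy}, the non-extremal case uses absorbers, a reservoir, and an iterative extension of a long caterpillar, and each extremal case has its own embedding procedure. We instead choose the vertex set of the spine at random. If this set fails to work, then $G$ is close to two disjoint cliques or to a complete bipartite graph. A single switching argument then allows us to treat the missing edges of either structure as present, and it only remains to correct the sizes of the two parts.

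Several ingredients have precedents. The division into cases, and the idea of correcting the sizes by moving leaves, come from \cite{cy}. The switching argument adapts the closure method of Bondy and Chv\'atal \cite{bc}. Lemma \ref{path} is a version of the stability theorem for Hamiltonicity of Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{kss}, and uses arguments of Dirac \cite{dirac} and of Chv\'atal and Erd\H{o}s \cite{ce}. The passage from a sparse pair to the two extremal structures in Lemma \ref{non-extremal} is standard; see \cite[Lemma 2.1]{kls}. Random subsets of non-extremal graphs were used to find Hamilton cycles by Dragani\'c, Keevash and M\"uyesser \cite{dkm}, and perfect matchings by Csaba \cite{csaba}, whose much longer argument settles the non-extremal case for all trees of bounded degree. The only results that we use without proof are Hall's theorem and Hoeffding's inequality.

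Throughout, $p$ is fixed, $n=(p+1)m$ is large, $t:=n^{2/3}$, and $G$ is a graph on a set $V$ of $n$ vertices. Asymptotic estimates depend only on $p$, and ``caterpillar'' means $p$-caterpillar. For $X,Y\subseteq V$, which may intersect, we write $\overline X:=V\setminus X$ and $e(X,Y):=\sum_{x\in X}|N(x)\cap Y|$. A {\it template} is a graph $K$ with a partition $V=V_1\cup V_2$, $|V_1|\leq |V_2|$, such that $K$ is either the union of the cliques on $V_1$ and $V_2$ or the complete bipartite graph between them. We say that $G$ is {\it close} to $K$ if
\begin{itemize}
\item[(a)] $|V_1|\geq n/2-n^{3/4}$;
\item[(b)] at most $n^{7/4}$ edges of $K$ are missing from $G$;
\item[(c)] $\delta(G\cap K)\geq n/5$, where $G\cap K$ is the graph on $V$ formed by the common edges.
\end{itemize}
We call $G$ {\it extremal} if it is close to some template.

Section \ref{aux-sec} contains two standard lemmas. Section \ref{non-extremal-sec} treats non-extremal graphs, and Section \ref{extremal-sec} treats extremal graphs and completes the proof.

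\section{Auxiliary lemmas}\label{aux-sec}
The first lemma says that a random subset splits given sets in proportion.

\begin{lemma}[Sampling Lemma]\label{sampling}
Let $W\subseteq V$ be nonempty, let $\mathcal U$ be a family of at most $2n^2$ subsets of $W$, and let $R$ be a uniformly random subset of $W$ of a given positive size. With probability $1-o(1)$,
$$|U\cap Q|=\frac{|Q|}{|W|}\,|U|+O(t)\qquad\text{for all } U\in\mathcal U \text{ and } Q\in\{R,W\setminus R\}.$$
\end{lemma}
{\bf Proof.} By Hoeffding's inequality for sampling without replacement \cite{hoeffding}, $|U\cap R|$ differs from its mean by more than $t$ with probability at most $2e^{-2t^2/|R|}\leq 2e^{-2n^{1/3}}$. The deviation for $W\setminus R$ has the same absolute value. Take a union bound over $\mathcal U$. $\Box$

The second describes graphs that have no Hamilton path.

\begin{lemma}\label{path}
If a graph $H$ of order $m$ and minimum degree $d\geq 2$ has no Hamilton path, then there are sets $A,B\subseteq V(H)$, possibly equal, with $|A|,|B|\geq 3d-m$ and no edge from $A$ to $B$.
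\end{lemma}
{\bf Proof.} If $H$ is disconnected, take two components. Each has more than $d$ vertices, and hence also $d\geq 3d-m$.

Otherwise, let $P=v_1\dots v_k$ be a longest path. It contains all neighbors of $v_1$ and $v_k$. If $k\leq 2d$, then $v_1v_{i+1}$ and $v_iv_k$ are both edges for some $i$, so $V(P)$ carries a cycle, and connectivity gives a longer path. Thus $k>2d$, and a vertex $w\notin V(P)$ has at least $d-(m-k)\geq 3d-m$ neighbors on $P$, none of them $v_k$. Let $A=B$ be the set of their successors on $P$. This set is independent: if $wv_i$, $wv_j$ and $v_{i+1}v_{j+1}$ were edges with $i<j$, then $v_1\dots v_i\,w\,v_jv_{j-1}\dots v_{i+1}v_{j+1}\dots v_k$ would be longer than $P$. $\Box$

\section{Non-extremal case}\label{non-extremal-sec}
We first show that a random spine can fail only if $G$ has two sets of about $n/2$ vertices with few edges between them.

\begin{lemma}\label{sparse}
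If $\delta(G)\geq (n-1)/2$ and $G$ has no spanning caterpillar, then there are sets $X,Y\subseteq V$, each of size $n/2+O(t)$, with $e(X,Y)=O(tn)$.
\end{lemma}
{\bf Proof.} By Lemma \ref{sampling}, there is a partition $V=S\cup L$ with $|S|=m$ and $|L|=pm$ such that
\begin{equation}\label{split}
|U\cap Q|=\frac{|Q|}{n}\,|U|+O(t)
\end{equation}
whenever $Q\in\{S,L\}$ and $U$ has the form $\overline{N(v)}$ or $N(u)\cap\overline{N(v)}$. As $|\overline{N(v)}|\leq (n+1)/2$, we get
\begin{equation}\label{half}
|\overline{N(v)}\cap Q|\leq |Q|/2+O(t)\qquad\text{for all } v\in V \text{ and } Q\in\{S,L\}.
\end{equation}
We claim that for some $Q\in\{S,L\}$ there are $A\subseteq S$ and $B\subseteq Q$ with
\begin{equation}\label{hole}
e(A,B)=0,\qquad |A|\geq |S|/2-O(t),\qquad |B|\geq |Q|/2-O(t).
\end{equation}
If $G[S]$ has no Hamilton path, this follows with $Q=S$ from Lemma \ref{path}, because $\delta(G[S])\geq m/2-O(t)$ by (\ref{half}). If $G[S]$ has a Hamilton path, then the vertices of $S$ cannot be given pairwise disjoint sets of $p$ neighbors in $L$, as this would complete a spanning caterpillar. By Hall's theorem \cite{hall}, some $A\subseteq S$ has fewer than $p|A|$ neighbors in $L$. Let $B$ consist of the other vertices of $L$. Then $e(A,B)=0$ and
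$$|A|/|S|+|B|/|L|>1.$$
In particular $A$ and $B$ are nonempty. By (\ref{half}), applied to a vertex of each, both fractions are at most $1/2+O(t/n)$. So both are at least $1/2-O(t/n)$, and (\ref{hole}) holds with $Q=L$.

Now fix $a\in A$ and $b\in B$, and put $X:=\overline{N(b)}$ and $Y:=\overline{N(a)}$. Then $A\subseteq X\cap S$ and $B\subseteq Y\cap Q$. By (\ref{half}) and (\ref{hole}), these two inclusions add only $O(t)$ vertices, and $|X\cap S|=|S|/2+O(t)$ and $|Y\cap Q|=|Q|/2+O(t)$. Hence $e(X\cap S,Y\cap Q)=O(tn)$, and (\ref{split}) shows that $X$ and $Y$ have size $n/2+O(t)$. Finally, apply (\ref{split}) to $N(x)\cap Y$ for each $x\in X\cap S$, and then to $N(y)\cap X$ for each $y\in Y$. This gives
$$e(X\cap S,Y\cap Q)=\frac{|Q|}{n}\,e(X\cap S,Y)+O(tn)=\frac{|Q|}{n}\cdot\frac{|S|}{n}\,e(X,Y)+O(tn).$$
Since $|Q|,|S|\geq n/(p+1)$, we obtain $e(X,Y)=O(tn)$. $\Box$

\begin{lemma}\label{non-extremal}
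If $\delta(G)\geq (n-1)/2$ and $G$ has no spanning caterpillar, then $G$ is extremal.
\end{lemma}
{\bf Proof.} Take $X,Y$ from Lemma \ref{sparse}. Call a pair of sets $U,W$ {\it dense} if $e(U,W)=|U||W|-O(tn)$. This property passes to subsets and survives a change of $O(t)$ vertices. The pair $X,\overline Y$ is dense, because
$$e(X,\overline Y)\geq |X|(n-1)/2-e(X,Y)=|X||\overline Y|-O(tn).$$
By symmetry, so is the pair $Y,\overline X$. It follows that the pair $X\cap Y$, $X\setminus Y$ is dense. But it spans at most $e(X,Y)$ edges, so $|X\cap Y||X\setminus Y|=O(tn)$. The two factors add up to $n/2+O(t)$, so one of them is $O(t)$.

If $|X\cap Y|=O(t)$, then $Y$ differs from $\overline X$ in $O(t)$ vertices, so the pairs $X,X$ and $\overline X,\overline X$ are dense. If $|X\setminus Y|=O(t)$, then $Y$ differs from $X$ in $O(t)$ vertices, so the pair $X,\overline X$ is dense. Either way, $G$ misses only $O(tn)$ edges of a template $K_0$ with parts $X$ and $\overline X$.

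Simultaneously move to the other part all vertices of degree less than $(n-1)/4$ in $G\cap K_0$, and let $K$ be the template of the same type on the new parts. Each moved vertex misses at least $n/4-O(t)$ edges of $K_0$, so only $O(t)$ vertices move. As $t=o(n^{3/4})$, conditions (a) and (b) follow. A moved vertex has at least $(n-1)/4$ edges of $G$ outside $K_0$, and all but $O(t)$ of them lie in $K$. Any other vertex loses only $O(t)$ of its edges in $G\cap K_0$. Thus $\delta(G\cap K)\geq n/4-O(t)$, which gives (c). $\Box$

\section{Extremal case}\label{extremal-sec}
The next lemma lets us use every edge of the template, whether or not it belongs to $G$.

\begin{lemma}[Closure Lemma]\label{closure}
Let $G$ be close to a template $K$, and let $F\subseteq E(G)$ with $|F|\leq n^{3/4}$. If $K+F$ has a spanning caterpillar, then so does $G$.
\end{lemma}
{\bf Proof.} Take a spanning caterpillar of $K+F$, with spine set $S$ and leaf set $L$. We first note that $|S\cap V_i|=m/2+o(n)$ for $i=1,2$. If $K$ is bipartite, this is because the spine alternates between the parts except at edges of $F$. If $K$ consists of two cliques, then all but at most $|F|$ spine vertices lie in the same part as all their leaves, so $(p+1)|S\cap V_i|=|V_i|+o(n)$.

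Let $Z$ be the set of endpoints of edges in $F$. Permuting $V_1\setminus Z$ and $V_2\setminus Z$ preserves $K+F$, so we may replace the caterpillar by its image under uniformly random permutations of these sets. Then $S\cap (V_i\setminus Z)$ is a uniformly random subset of $V_i\setminus Z$ of density $1/(p+1)+o(1)$. Each vertex has at least $n/5$ neighbors in $G\cap K$, all in one part. By Lemma \ref{sampling}, we can therefore fix $S$ and $L$ so that
\begin{equation}\label{both}
\text{in $G\cap K$, every vertex has at least $m/6$ neighbors in each of $S$ and $L$.}
\end{equation}

Call a graph on $V$ {\it good} if it has a spanning caterpillar with spine set $S$. Thus $K+F$ is good. Suppose that $G$ is not good, and let $H$ be maximal among the graphs that are not good and satisfy $(G\cap K)+F\subseteq H\subseteq K+F$. Let $D$ be the graph formed by the edges of $K$ missing from $H$. It has at least one edge and, by (b), at most $n^{7/4}$ edges. Choose $v$ whose degree $d$ in $D$ is positive and as small as possible. The $d$ neighbors of $v$ in $D$ have degree at least $d$, so $d^2\leq 2n^{7/4}$ and $d=o(n)$.

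Let $uv$ be an edge of $D$. By maximality, $H+uv$ has a spanning caterpillar $T$ with spine set $S$, and $T$ uses $uv$. Let $Q$ be the one of $S,L$ that contains $v$. For $y\in Q$, define a neighbor $y^*$ of $y$ in $T$ as follows.
\begin{itemize}
\item If $uv$ is a pendant edge of $T$, let $yy^*$ be any pendant edge of $T$ at $y$.
\item If $uv$ is a spine edge, direct the spine so that $v$ follows $u$, and let $y^*$ be the successor of $y$. (It is undefined for the last spine vertex.)
\end{itemize}
Whenever $u,v,y,y^*$ are distinct, replacing $uv$ and $yy^*$ by $uy$ and $vy^*$ produces another caterpillar with spine set $S$. In the first case two spine vertices exchange a leaf, and in the second a segment of the spine is reversed.

By (\ref{both}), there are at least $m/6$ vertices $y\in Q$ with $uy\in E(G\cap K)$. Discard those for which $y^*$ is undefined, or $y\in Z$, or $y^*\in N_D(v)\cup\{v\}$. Since $T$ has maximum degree $p+2$, we discard at most $1+2|F|+(p+2)(d+1)=o(n)$ vertices, so some $y$ remains. The vertices $v,u,y,y^*$ are distinct, because $uy\in E(H)$ and $u\in N_D(v)$. They form a path in $K$, because $yy^*\notin F$. In either type of template the ends of a path with three edges are adjacent, so $vy^*\in E(K)$. As $y^*\notin N_D(v)$, we have $vy^*\in E(H)$. The replacement now shows that $H$ is good, a contradiction. $\Box$

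It remains to choose $F$ for each type of template.

\begin{lemma}\label{cliques}
If $G$ satisfies (\ref{degree}) and is close to a template $K$ consisting of two cliques, then $G$ has a spanning caterpillar.
\end{lemma}
{\bf Proof.} Since $\delta(G)\geq\lfloor n/2\rfloor\geq |V_1|$, every vertex of $V_1$ has a neighbor in $V_2$. Let $r\in\{0,\dots,p\}$ be the remainder of $|V_1|$ modulo $p+1$. Choose distinct $a_0,\dots,a_r\in V_1$ and a neighbor $b_i\in V_2$ of each $a_i$, allowing repetitions among the $b_i$. Put $F:=\{a_0b_0,\dots,a_rb_r\}$.

The sets $V_1\setminus\{a_1,\dots,a_r\}$ and $V_2\cup\{a_1,\dots,a_r\}$ have sizes divisible by $p+1$. In $K+F$, span the first by a caterpillar whose spine ends at $a_0$. Span the second by a caterpillar whose spine starts at $b_0$ and contains every $b_i$, with $a_i$ a leaf at $b_i$ for $1\leq i\leq r$. This is possible because $r\leq p$ and $V_2$ is a large clique of $K$. Join the two spines by $a_0b_0$ and apply Lemma \ref{closure}. $\Box$

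\begin{lemma}\label{bipartite}
If $G$ satisfies (\ref{degree}) and is close to a complete bipartite template $K$, then $G$ has a spanning caterpillar.
\end{lemma}
{\bf Proof.} We find a set $F$ of $k\leq n^{3/4}$ edges of $G[V_2]$ that form vertex-disjoint stars, each with at most $p$ leaves, such that $|V_1|+k\in\{s,n-s\}$.

\noindent{\bf Case 1.} $|V_1|\leq s$.\\
Put $k:=s-|V_1|$. As $s\leq\lfloor n/2\rfloor$, we have $k\leq n^{3/4}$ by (a) and $\delta(G[V_2])\geq k$ by (\ref{degree}). Let $M$ be a maximum matching in $G[V_2]$. If $|M|<k$, then two uncovered vertices of $V_2$ send at least $2k$ edges to $V(M)$. They therefore send at least three edges to some edge of $M$, and $M$ can be enlarged. So $|M|\geq k$, and we let $F$ consist of $k$ edges of $M$.

\noindent{\bf Case 2.} $|V_1|>s$.\\
Put $k:=n-s-|V_1|$. From $s+1\leq |V_1|\leq n/2$ we get $n-2s\geq 2$ and $0<k<n-2s\leq p-1$. By (\ref{degree}), $\delta(G)>n/2\geq |V_1|$, so $G[V_2]$ has no isolated vertex. A minimal set of edges of $G[V_2]$ covering $V_2$ consists of vertex-disjoint stars and has at least $|V_2|/2$ edges. Let $F$ consist of any $k$ of them.

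\smallskip
In either case, fix a center for each star of $F$, and let $R$ be the set of the $k$ remaining vertices of these stars. The sets $V_1\cup R$ and $V_2\setminus R$ have sizes $s$ and $n-s$ in some order, so we may use them as the color classes of a caterpillar on $V$. Each class has at least $\lfloor m/2\rfloor\geq k$ spine positions. Place the centers of the stars on the spine, make each vertex of $R$ a leaf at its own center, and fill the other positions arbitrarily from the appropriate classes. The edges at $R$ belong to $F$, and every other edge joins $V_1$ to $V_2$. Hence $K+F$ has a spanning caterpillar, and Lemma \ref{closure} applies. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main-theorem}.} The graph $G$ satisfies (\ref{degree}), so $\delta(G)\geq (n-1)/2$. If $G$ is not extremal, it has a spanning caterpillar by Lemma \ref{non-extremal}. If $G$ is extremal, it has one by Lemma \ref{cliques} or Lemma \ref{bipartite}. $\Box$

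\end{document}
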